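\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bj}{{\mathbf j}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The algebra of braids and ties]{A short proof of the basis and classification theorems for the algebra of braids and ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryom-Hansen proved that the algebra $\E_n(u)$ of braids and ties acts faithfully on a tensor space, found a basis for it, and showed that certain Specht modules are its irreducible representations. We give a short proof of all three results, starting from the defining relations.
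\end{abstract}

\maketitle

\section{Introduction}

We revisit in this paper the representation theory of the algebra $\E_n(u)$, which Aicardi and Juyumaya \cite{AJ} derived from the Yokonuma--Hecke algebra. It is generated by braids $T_i$ and ties $E_i$. The basic results on it are due to Ryom-Hansen \cite{RH}. He showed that it has a basis $\{E_AT_w\}$ indexed by set partitions and permutations, and that it acts faithfully on a tensor space $V^{\otimes n}$. For generic $u$ he showed that explicit submodules $S(\Lambda)\subset V^{\otimes n}$ form a complete list of its simple modules. These results are Theorems \ref{basis} and \ref{class} below. We prove the former over any commutative ring in which $u$ is invertible.

\medskip
Several other approaches are known. Banjo \cite{B} studied the generic algebra by identifying $\E_n(1)$ with a ramified partition algebra. Espinoza and Ryom-Hansen \cite{ER} constructed a cellular basis, and deduced from it that $\E_n(u)$ is a sum of matrix algebras over wreath products of Hecke algebras. Marin \cite{M1,M2} extended the basis theorem and the matrix decomposition to other reflection groups; see also \cite{FFP}. In his definitions the relations between ties of distant strands are axioms, so that for the presentation of \cite{AJ} they need a separate proof. The simplest classification known to us is that of Jacon and Poulain d'Andecy \cite{JP}. They realize $\E_n(u)$ as a fixed point subalgebra of a Yokonuma--Hecke algebra, and combine the isomorphism theorem for that algebra with Clifford theory for fixed point subalgebras.

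\medskip
Our proof rests on three observations. The first is that every pure braid commutes with $E_1$. The symmetric group therefore acts on the conjugates of $E_1$, and each relation between them can be checked on one example. Together with Lemma \ref{idem}, this replaces the five lemmas on ties in \cite{RH}. The second is that $T_w$ acts as a mere permutation on all the tensors that we need. This gives the basis theorem with no specialization of $u$, and it gives the wreath products with no cellular basis and no calculation with braid words. The third is that one idempotent cuts $\E_n(u)$ down to a sum of group algebras of products of symmetric groups, and that it can be chosen to fix the vectors from which the $S(\Lambda)$ are built. That the $S(\Lambda)$ are simple, distinct and exhaustive then follows in a single step. We need neither the two bilinear forms and the submodule theorem of \cite{RH}, nor the Yokonuma--Hecke algebra, nor Clifford theory.

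\medskip
The results are known, and so are several of the tools. The tensor space and the test vectors in Theorem \ref{basis} come from \cite{RH}. The idempotents $F_A$ occur in \cite{ER,M1}, and in the product form used here in \cite{JP}. Lemma \ref{corner} is a form of the structure theorem of \cite{ER}, and cutting by primitive idempotents is a standard way to handle a wreath product. We have not seen the pure braid argument elsewhere. Beyond elementary facts on reduced expressions, we quote four classical results, each stated where it is used. They are Artin's generators for the pure braid group, Jimbo's matrix, the generic Specht theory of type $A$, and Morita's theorem for a full idempotent.

\medskip
The paper is arranged as follows. Section 2 defines the algebra and treats the ties. Section 3 constructs the tensor space and proves the basis theorem. Section 4 describes certain subalgebras of $\E_n(u)$ in terms of Hecke algebras and recalls the Specht modules of the latter. Section 5 contains the classification.

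\section{Definition of $\E_n(u)$}

Let $R$ be a commutative ring and $u\in R^\times$. The algebra $\E=\E_n(u)$ is the unital $R$-algebra with generators $T_i,E_i$, for $1\le i<n$, and relations
\[
\begin{array}{lll}
(E1)& T_iT_j=T_jT_i & \text{if } |i-j|>1,\\
(E2)& E_iE_j=E_jE_i,&\\
(E3)& E_iT_j=T_jE_i & \text{if } |i-j|>1,\\
(E4)& E_i^2=E_i,&\\
(E5)& E_iT_i=T_iE_i,&\\
(E6)& T_iT_jT_i=T_jT_iT_j & \text{if } |i-j|=1,\\
(E7)& E_jT_iT_j=T_iT_jE_i & \text{if } |i-j|=1,\\
(E8)& E_iE_jT_j=E_iT_jE_i=T_jE_iE_j & \text{if } |i-j|=1,\\
(E9)& T_i^2=1+(u-1)E_i(1+T_i).&
\end{array}
\]
This definition commutes with change of the ground ring. The three algebras of \cite{RH} correspond to $R=\C[u,u^{-1}]$, to $R=\C(u)$, and to $R=\C$ with $u=1$.

\medskip
The symmetric group $S_n$ acts on the left on $\mathbf n=\{1,\dots,n\}$. Write $s_i=(i,i+1)$, and let $\ell$ be the length function. By (E1) and (E6) we may put $T_w=T_{i_1}\cdots T_{i_r}$ for any reduced expression $w=s_{i_1}\cdots s_{i_r}$. The element $T_i$ has the inverse $T_i+(u^{-1}-1)E_i(1+T_i)$. So the braid group, with its usual generators $b_1,\dots,b_{n-1}$, has a homomorphism $b\mapsto T(b)$ to $\E^\times$ given by $b_i\mapsto T_i$. It also has a homomorphism $b\mapsto\bar b$ onto $S_n$ given by $b_i\mapsto s_i$. The kernel of the latter is the pure braid group. By Artin's theorem, see \cite{A} or \cite[\S1.3]{KT}, it is generated by the elements
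\[
a_{pq}=(b_{q-1}\cdots b_{p+1})\,b_p^2\,(b_{q-1}\cdots b_{p+1})^{-1},\qquad 1\le p<q\le n.
\]

\begin{lemma}\label{ties}
There are commuting idempotents $E_{pq}=E_{qp}\in\E$, for $p\ne q$ in $\mathbf n$, such that $E_{i,i+1}=E_i$ and
\begin{enumerate}
\item[(a)] $T(b)E_{pq}T(b)^{-1}=E_{\bar b(p),\bar b(q)}$ for every braid $b$;
\item[(b)] $E_{pq}E_{qr}=E_{pq}E_{pr}$ for distinct $p,q,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $n\le 2$ are clear. Let $Z$ be the group of braids $b$ such that $T(b)$ commutes with $E_1$. It contains $b_i$ for $i\neq2$, by (E3) and (E5). By (E8) and (E2), $E_1$ commutes with $E_2T_2=T_2E_2$, and so $b_2^2\in Z$ by (E9). Hence $Z$ contains $a_{12}$ and all $a_{pq}$ with $p\ge2$. The braid relation $b_2b_1b_2^{-1}=b_1^{-1}b_2b_1$ gives $a_{1q}=b_1^{-1}a_{2q}b_1$ for $q\ge3$. Thus $Z$ contains all pure braids. Since the $s_i$ with $i\ne2$ generate the stabilizer of the set $\{1,2\}$, it contains every $b$ with $\bar b\{1,2\}=\{1,2\}$.

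We may therefore define
\[
E_{pq}=T(b)E_1T(b)^{-1}\quad\text{for any $b$ with }\bar b\{1,2\}=\{p,q\}.
\]
These are idempotents satisfying (a). By (E7), conjugation by $T_iT_{i+1}$ takes $E_i$ to $E_{i+1}$, so $E_{i,i+1}=E_i$ by induction.

Any two distinct two-element subsets of $\mathbf n$ can be moved by a permutation to $\{1,2\},\{2,3\}$ or to $\{1,2\},\{3,4\}$. So the $E_{pq}$ commute, by (a) and (E2). In the same way (b) reduces to $E_1E_2=E_1T_2E_1T_2^{-1}$, which is (E8).
\end{proof}

Let $\Pn$ be the set of set partitions of $\mathbf n$; its cardinality is the Bell number $B_n$. Write $p\sim_Aq$ if $p$ and $q$ lie in the same block of $A$, and $A\subseteq B$ if every block of $A$ lies in a block of $B$. Define
\[
E_A=\prod_{p<q,\ p\sim_Aq}E_{pq},\qquad\quad
F_A=E_A\prod_{p<q,\ p\not\sim_Aq}(1-E_{pq}).
\]
By Lemma \ref{ties}(a), our $E_{pq}$ and $E_A$ agree with those of \cite{RH}.

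\begin{lemma}\label{idem}
The $F_A$ are orthogonal idempotents with sum $1$. The product $E_{pq}F_A$ is $F_A$ if $p\sim_Aq$, and $0$ otherwise. Moreover
\[
T_wF_A=F_{wA}T_w,\qquad\quad E_A=\sum_{B\supseteq A}F_B.
\]
\end{lemma}

\begin{proof}
Expanding $1=\prod_{p<q}\bigl(E_{pq}+(1-E_{pq})\bigr)$ gives a sum of orthogonal idempotents, one for each graph on $\mathbf n$. By Lemma \ref{ties}(b) we have $E_{pq}E_{qr}(1-E_{pr})=0$. So a term vanishes unless its graph is a disjoint union of complete graphs, and the remaining terms are the $F_A$. The formula for $E_{pq}F_A$ is clear, and it gives the one for $E_A=\sum_BE_AF_B$. The formula for $T_wF_A$ follows from Lemma \ref{ties}(a).
\end{proof}

\section{The tensor space}

Let $U$ be the free $R$-module with basis $v_1,\dots,v_n$. Jimbo's matrix is the operator $J$ on $U\otimes U$ given by
\[
J(v_i\otimes v_k)=
\begin{cases}
v_k\otimes v_i&\text{if } i<k,\\
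u\,v_i\otimes v_i&\text{if } i=k,\\
u\,v_k\otimes v_i+(u-1)\,v_i\otimes v_k&\text{if } i>k.
\end{cases}
\]
It satisfies $J^2=u+(u-1)J$, and $J\otimes1$ and $1\otimes J$ satisfy the braid relation on $U^{\otimes3}$, see \cite{Ji}. These are identities of matrices over $\mathbb Z[u]$, so they hold over $R$.

\medskip
Let $V=U^1\oplus\dots\oplus U^n$ be a sum of $n$ copies of $U$. The copy of $v_i$ in $U^j$ is written $v_i^j$, and we call $j$ its \emph{colour}. Let $P$ be the flip of $V\otimes V$. Let $T$ be the operator that acts on $U^j\otimes U^{j'}$ as $J$ if $j=j'$, and as $P$ otherwise. The space $V^{\otimes n}$ is the direct sum of the subspaces
\[
V^{\bj}=U^{j_1}\otimes\dots\otimes U^{j_n},\qquad \bj\in\mathbf n^n.
\]
Let $\pi_{pq}$ act on $V^{\bj}$ as $1$ if $j_p=j_q$, and as $0$ otherwise. For $A\in\Pn$, let $W_A$ be the sum of those $V^{\bj}$ for which $j_p=j_q$ holds exactly when $p\sim_Aq$.

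\begin{Thm}\label{tensor}
There is an action of $\E$ on $V^{\otimes n}$ in which $T_i$ acts as $T$ on the factors $i,i+1$ and $E_i$ acts as $\pi_{i,i+1}$. The element $F_A$ acts as the projection of $V^{\otimes n}=\bigoplus_BW_B$ onto $W_A$.
\end{Thm}

\begin{proof}
Relations (E1), (E2) and (E4) are clear. The operator $T_i$ interchanges the colours in positions $i$ and $i+1$, so
\begin{equation}\label{pi}
T_i\,\pi_{pq}=\pi_{s_i(p),s_i(q)}\,T_i.
\end{equation}
This gives (E3), (E5) and (E7). It also shows that each member of (E8) is $\pi T_j$, where $\pi$ projects onto the tensors having one colour in the three positions involved. Relation (E9) says $P^2=1$ for distinct colours, and is the quadratic relation of $J$ for equal colours.

For (E6) we may work with three factors. Write $T=PQ$, and let $Q_{pq}$ be $Q$ acting on the factors $p,q$. Moving the flips to the left turns (E6) into the Yang--Baxter equation
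\[
Q_{23}Q_{13}Q_{12}=Q_{12}Q_{13}Q_{23}.
\]
Each $Q_{pq}$ preserves $V^{\bj}$, and is the identity on it unless $j_p=j_q$. If the three colours are equal, the equation is the braid relation for $J$. Otherwise at most one of the three operators differs from the identity, and the equation is trivial.

Finally, (\ref{pi}) and Lemma \ref{ties}(a) show that $E_{pq}$ acts as $\pi_{pq}$. This gives the action of $F_A$.
\end{proof}

The group $S_n$ also acts on $V^{\otimes n}$, with $w$ moving the factor in position $p$ to position $w(p)$. The following comparison of the two actions is familiar in the case of one colour.

\begin{lemma}\label{flip}
Let $w\in S_n$ and $v=v_{i_1}^{j_1}\otimes\dots\otimes v_{i_n}^{j_n}$. Suppose that whenever $p<q$ and $w(p)>w(q)$, we have $i_p<i_q$ or $j_p\ne j_q$. Then $T_wv=wv$.
\end{lemma}

\begin{proof}
Apply a reduced expression of $w$ to $v$, one letter at a time. Each step interchanges two neighbouring factors $v_{i_p}^{j_p}\otimes v_{i_q}^{j_q}$ with $p<q$ and $w(p)>w(q)$. By the hypothesis, $T$ acts on such a pair as $P$.
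\end{proof}

We can now prove the first main theorem.

\begin{Thm}\label{basis}
Each of the sets $\{T_wF_A\}$ and $G=\{E_AT_w\}$, where $w\in S_n$ and $A\in\Pn$, is an $R$-basis of $\E$. In particular $\E$ is free of rank $n!\,B_n$. The module $V^{\otimes n}$ is faithful.
\end{Thm}

\begin{proof}
Let $M$ be the span of the $T_wF_A$. By Lemma \ref{idem} it contains $1$ and is stable under right multiplication by $E_i$. Next, $T_wF_AT_i=T_wT_iF_B$ with $B=s_iA$. If $\ell(ws_i)>\ell(w)$, this is $T_{ws_i}F_B$. Otherwise it is $T_{ws_i}T_i^2F_B$, which by (E9) is either $T_{ws_i}F_B$ or $uT_{ws_i}F_B+(u-1)T_wF_B$. Hence $M=\E$.

Suppose that $x=\sum_{w,B}\alpha_{w,B}T_wF_B$ acts as zero on $V^{\otimes n}$. Given $A$, choose colours such that $v=v_1^{j_1}\otimes v_2^{j_2}\otimes\dots\otimes v_n^{j_n}$ lies in $W_A$. By Theorem \ref{tensor} and Lemma \ref{flip},
\[
0=xv=\sum_w\alpha_{w,A}\,wv.
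\]
The $wv$ are distinct basis vectors, so all $\alpha_{w,A}$ vanish. Thus the $T_wF_A$ form a basis and the action is faithful.

By Lemma \ref{idem}, this basis can also be written $\{F_BT_w\}$, and $G$ is obtained from it by the unitriangular substitution $E_AT_w=\sum_{B\supseteq A}F_BT_w$.
\end{proof}

\section{Representation theory, first steps}

From now on the ground ring is $K=\C(u)$. Let $H_d$ be the Hecke algebra of $S_d$ over $K$. It has generators $g_1,\dots,g_{d-1}$, subject to the braid relations and $g_i^2=u+(u-1)g_i$, and it has the basis $\{g_w\mid w\in S_d\}$. It acts on $U^{\otimes d}$ through $J$.

\medskip
Call $A\in\Pn$ \emph{standard} if its blocks $I_1,\dots,I_l$ are consecutive intervals of weakly increasing size. Every $S_n$-orbit in $\Pn$ contains exactly one standard element. For standard $A$, let $S_A\le S_n$ be the subgroup preserving each block, and put
\[
H_A=H_{|I_1|}\otimes\dots\otimes H_{|I_l|}.
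\]
This algebra has the basis $\{g_y\mid y\in S_A\}$. Let $\Gamma_A\le S_n$ consist of the permutations that map each block increasingly onto a block. It permutes the blocks of equal size, and hence the factors of $H_A$. So we can form the skew group algebra $\Gamma_A\ltimes H_A=\bigoplus_{\sigma\in\Gamma_A}\sigma H_A$, in which $\sigma h\sigma^{-1}=\sigma(h)$.

\begin{lemma}\label{corner}
For standard $A$, the map $\sigma g_y\mapsto T_\sigma T_yF_A$ is an algebra isomorphism $\Gamma_A\ltimes H_A\to F_A\E F_A$.
\end{lemma}

\begin{proof}
By Theorem \ref{basis} and Lemma \ref{idem}, the $T_wF_A$ with $wA=A$ form a basis of $F_A\E F_A$. Each such $w$ is uniquely a product $\sigma y$ with $\sigma\in\Gamma_A$ and $y\in S_A$. Since $\sigma$ is increasing on each block, the lengths add and $T_w=T_\sigma T_y$. So the map is a linear bijection.

The space $W_A$ is the sum of the spaces $(U^{j_1})^{\otimes|I_1|}\otimes\dots\otimes(U^{j_l})^{\otimes|I_l|}$ with distinct $j_1,\dots,j_l$. It is a module for $\Gamma_A\ltimes H_A$, where $H_A$ acts block by block through $J$ and $\Gamma_A$ permutes the blocks. On $W_A$, the element $g_y$ acts as $T_y$ by definition. The element $\sigma$ acts as $T_\sigma$ by Lemma \ref{flip}, because it only inverts positions of different colours. Thus each element of $\Gamma_A\ltimes H_A$ acts on $W_A$ as its image does. By Theorems \ref{tensor} and \ref{basis}, $F_A\E F_A$ acts faithfully on $W_A$. Hence the map is multiplicative.
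\end{proof}

We use the lemma to identify $\Gamma_A\ltimes H_A$ with $F_A\E F_A$. Its unit is then $F_A$.

\medskip
We next recall the classical Specht modules. For a partition $\lambda$ of $d$, let $t^\lambda$ and $t_\lambda$ be the $\lambda$-tableaux filled with $1,\dots,d$ along the rows and down the columns, respectively. Define $w_\lambda\in S_d$ by $w_\lambda t^\lambda=t_\lambda$. Let $S_\lambda$ and $C_\lambda$ be the row and column stabilizers of $t^\lambda$, and let $\lambda'$ be the conjugate partition. Put
\begin{gather*}
r_\lambda=\sum_{w\in S_\lambda}w,\qquad
c_\lambda=\sum_{w\in C_\lambda}(-1)^{\ell(w)}w,\qquad
s_\lambda=c_\lambda r_\lambda,\\
x_\lambda=\sum_{w\in S_\lambda}g_w,\qquad
c_\lambda(u)=g_{w_\lambda^{-1}}\Bigl(\sum_{w\in S_{\lambda'}}(-u)^{-\ell(w)}g_w\Bigr)g_{w_\lambda}.
\end{gather*}
We need the following facts, see \cite{JK} for $KS_d$ and \cite{DJ,G} for $H_d$. Both algebras are split semisimple. The left ideals $KS_d\,s_\lambda$, respectively $S_u(\lambda)=H_d\,c_\lambda(u)x_\lambda$, form a complete set of pairwise nonisomorphic simple modules. In both cases the dimension is the number $d_\lambda$ of standard $\lambda$-tableaux. Finally, $s_\lambda$ is a nonzero multiple of an idempotent.

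\medskip
For $d\le n$, define two vectors of $U^{\otimes d}$ by
\[
v_\lambda=v_1^{\otimes\lambda_1}\otimes v_2^{\otimes\lambda_2}\otimes\cdots,
\qquad\quad z_\lambda=c_\lambda(u)v_\lambda.
\]

\begin{lemma}\label{prim}
The vectors $z_\lambda$ are nonzero. There are idempotents $f_\lambda\in H_d$, for $\lambda\vdash d$, which together generate $H_d$ as a two-sided ideal and satisfy
\[
f_\lambda z_\lambda=z_\lambda,\qquad f_\lambda H_df_\lambda=Kf_\lambda,\qquad f_\nu H_df_\lambda=0\ \text{ for }\nu\ne\lambda.
\]
\end{lemma}

\begin{proof}
For $y\in S_\lambda$, the element $g_y$ multiplies both $x_\lambda$ and $v_\lambda$ by $u^{\ell(y)}$. Let $w$ run over the shortest representatives of $S_d/S_\lambda$, that is, the permutations increasing on the rows of $t^\lambda$. The $g_wx_\lambda$ are linearly independent, being sums over distinct cosets. So are the $g_wv_\lambda$, since they equal $wv_\lambda$ by Lemma \ref{flip}, applied with $d$ factors of one colour. Hence $H_dx_\lambda$ and $H_dv_\lambda$ are both the module induced from $g_y\mapsto u^{\ell(y)}$, and $x_\lambda\mapsto v_\lambda$ defines an isomorphism between them. It maps $S_u(\lambda)$ onto $H_dz_\lambda$.

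Thus $z_\lambda\neq0$ and $H_d\cong\bigoplus_\lambda\End_K(H_dz_\lambda)$. Take for $f_\lambda$ any projection onto the line $Kz_\lambda$ in the summand indexed by $\lambda$.
\end{proof}

\section{Classification of the irreducible representations}

By a \emph{label} we mean a sequence $\bl=(\lambda(1),\dots,\lambda(l))$ of nonempty partitions whose sizes increase weakly and add up to $n$. It determines the standard set partition $A=A_\bl$ with $|I_a|=|\lambda(a)|$, and the idempotent
\[
f_\bl=f_{\lambda(1)}\otimes\dots\otimes f_{\lambda(l)}\in H_A\subset\E.
\]
The group $\Gamma_A$ permutes the labels belonging to $A$, and $\sigma f_\bl\sigma^{-1}=f_{\sigma\bl}$. Let $\Gamma_\bl$ be the stabilizer of $\bl$. Fix a total order on partitions in which smaller sizes come first, and call $\bl$ \emph{sorted} if it increases weakly in this order. Every $\Gamma_A$-orbit contains exactly one sorted label.

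\medskip
We now recall the parameters and the Specht modules of \cite{RH}. The set $\Ln$ consists of the tuples $\Lambda=(\lambda^i,m_i,\mu^i)_{1\le i\le k}$, where $\lambda^1<\dots<\lambda^k$ are nonempty partitions, $\mu^i$ is a partition of $m_i\ge1$, and $\sum_im_i|\lambda^i|=n$. Repeating each $\lambda^i$ exactly $m_i$ times gives a sorted label $\bl$, with
\[
\Gamma_\bl=S_{m_1}\times\dots\times S_{m_k}.
\]
Let $r_\bmu,c_\bmu,s_\bmu\in K\Gamma_\bl$ be the tensor products of the $r_{\mu^i}$, the $c_{\mu^i}$ and the $s_{\mu^i}$. Then $\Lambda$ amounts to a choice of a sorted label $\bl$ and a simple $K\Gamma_\bl$-module $K\Gamma_\bl\,s_\bmu$.

Put $A=A_\bl$ and $c_\bl(u)=c_{\lambda(1)}(u)\otimes\dots\otimes c_{\lambda(l)}(u)$. With upper indices denoting colours, define vectors of $W_A$ by
\[
v_\bl=v^1_{\lambda(1)}\otimes\dots\otimes v^l_{\lambda(l)},\qquad\quad
z_\bl=c_\bl(u)v_\bl=z^1_{\lambda(1)}\otimes\dots\otimes z^l_{\lambda(l)}.
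\]
The Specht module is
\[
S(\Lambda)=\E\,e_\Lambda w_\Lambda,\qquad\text{where } e_\Lambda=c_\bmu\,c_\bl(u)\,E_A\ \text{ and }\ w_\Lambda=r_\bmu v_\bl.
\]
In \cite{RH} the elements $\sigma$ and $g_y$ in these formulas are read as $T_\sigma$ and $T_y$. On $W_A$ this agrees with our identification, since $F_A$ acts there as $1$. So does $E_A$. As $c_\bl(u)$ commutes with $\Gamma_\bl$, we obtain
\begin{equation}\label{specht}
S(\Lambda)=\E\,s_\bmu z_\bl.
\end{equation}

\begin{lemma}\label{cut}
Let $\bl$ and $\bnu$ be sorted labels. Then $f_\bnu\E f_\bl=0$ if $\bnu\ne\bl$, and $\sigma\mapsto\sigma f_\bl$ defines an algebra isomorphism $K\Gamma_\bl\to f_\bl\E f_\bl$. The $f_\bl$ with $\bl$ sorted generate $\E$ as a two-sided ideal.
\end{lemma}

\begin{proof}
Put $A=A_\bl$. If $A_\bnu\ne A$, these set partitions lie in different $S_n$-orbits. Then $F_{A_\bnu}\E F_A=0$ by Theorem \ref{basis} and Lemma \ref{idem}, and so $f_\bnu\E f_\bl=0$. If $A_\bnu=A$, Lemmas \ref{corner} and \ref{prim} give
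\[
f_\bnu\E f_\bl=\bigoplus_{\sigma\in\Gamma_A}\sigma\,f_{\sigma^{-1}\bnu}H_Af_\bl
=\bigoplus_{\sigma\in\Gamma_A,\ \sigma\bl=\bnu}K\,\sigma f_\bl.
\]
Since both labels are sorted, the last sum is empty unless $\bnu=\bl$. In that case it runs over $\Gamma_\bl$, which commutes with the nonzero idempotent $f_\bl$. This proves the first two claims.

The ideal in question contains every $f_{\sigma\bl}=\sigma f_\bl\sigma^{-1}$, and hence the idempotent of every label. By Lemma \ref{prim} it contains $H_A$, and in particular $F_A$, for each standard $A$. It therefore contains all $F_{wA}=T_wF_AT_w^{-1}$, and so it contains $\sum_BF_B=1$.
\end{proof}

We shall use Morita's theorem in the following form, see \cite[\S18]{L}. If $f$ is an idempotent of a ring $\E$ with $\E f\E=\E$, then $\E f\otimes_{f\E f}-$ is an equivalence from $f\E f$-modules to $\E$-modules. For an idempotent $e\in f\E f$, it takes $(f\E f)e$ to $\E e$.

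\begin{Thm}\label{class}
The modules $S(\Lambda)$, for $\Lambda\in\Ln$, are simple and pairwise nonisomorphic. Every simple $\E_n(u)$-module is isomorphic to one of them.
\end{Thm}

\begin{proof}
Let $f$ be the sum of the $f_\bl$ over all sorted labels. By Lemma \ref{cut} it is an idempotent with
\begin{equation}\label{morita}
\E f\E=\E,\qquad\quad f\E f\cong\bigoplus_{\bl\text{ sorted}}K\Gamma_\bl.
\end{equation}
The modules $(f\E f)s_\bmu f_\bl$, for $\Lambda\in\Ln$, form a complete set of pairwise nonisomorphic simple $f\E f$-modules. By Morita's theorem the left ideals $\E s_\bmu f_\bl$ form such a set for $\E$.

Since $f_\bl z_\bl=z_\bl$, equation (\ref{specht}) shows that $x\mapsto xz_\bl$ maps the simple module $\E s_\bmu f_\bl$ onto $S(\Lambda)$. The vectors $\sigma z_\bl$, for $\sigma\in\Gamma_\bl$, are nonzero and lie in distinct summands $V^{\bj}$. Hence $s_\bmu z_\bl\ne0$, and the map is an isomorphism.
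\end{proof}

The proof also gives semisimplicity and a dimension formula. Both were asked for in \cite{RH} and have since been obtained by other means, see \cite{B,JP}.

\begin{Cor}
The $K$-algebra $\E_n(u)$ is split semisimple, and
\[
\dim S(\Lambda)=n!\,\prod_{i=1}^k\Bigl(\frac{d_{\lambda^i}}{|\lambda^i|!}\Bigr)^{m_i}\frac{d_{\mu^i}}{m_i!}.
\]
\end{Cor}

\begin{proof}
The first claim follows from (\ref{morita}). The space $\E F_A$ is the direct sum of the spaces $F_{wA}\E F_A=T_wF_A\E F_A$, one for each element $wA$ of the orbit of $A$. By Lemma \ref{corner} it is therefore a free right module of rank $n!/(|\Gamma_\bl|\,|S_A|)$ over $D=\Gamma_\bl\ltimes H_A$. The dimension of $\E s_\bmu f_\bl$ is this rank times the dimension of $Ds_\bmu f_\bl\cong H_Af_\bl\otimes K\Gamma_\bl s_\bmu$, which is $\prod_id_{\lambda^i}^{m_i}d_{\mu^i}$.
\end{proof}

For example, let $n=3$. The labels with one entry give the dimensions $1,2,1$. The two labels with two entries give $3$ and $3$. The label with three entries has $\Gamma_\bl=S_3$ and gives $1,2,1$. The squares add up to $30=3!\,B_3$.

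\end{document}
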